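\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Do}{\mathbf D_0}
\newcommand{\St}{\mathbb S}
\newcommand{\ls}{\lesssim}
\newcommand{\Err}{\mathrm{Err}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{Global low Mach number limit around planar diffusion waves of arbitrary strength for the 3D Navier--Stokes--Fourier equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes--Fourier equations on $\R\times\mathbb T^2$ at small Mach number $\e$, near a planar diffusion wave of the limit system. The wave may have any strength and need not be monotone or self-similar. We prove global existence, with bounds uniform in $\e$ and optimal time decay, for ill-prepared three-dimensional perturbations below a threshold independent of $\e$. For such waves the low Mach number limit then holds uniformly in time, with a sharp rate. Ju, Li and Meng had obtained the global limit for weak waves, perturbations of size $\e^{3/2}$ and exponentially small non-zero modes; the theorem here needs none of these three restrictions. For well-prepared perturbations of fixed size we also prove convergence, uniformly in time, to a three-dimensional solution of the limit system.
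\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A viscous, heat-conducting ideal gas in $\Omega=\R\times\mathbb T^2$, $\mathbb T=\R/\mathbb Z$, is described at Mach number $\e$ by
\begin{equation}\label{NSF}
\left\{\begin{aligned}
&D\rho+\rho\dv u=0,\\
&\rho Du+\e^{-2}\nabla P=\dv\St(u),\\
&\rho D\theta+P\dv u=\kappa\Delta\theta+\e^2\St(u):\nabla u,
\end{aligned}\right.
\qquad (\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0).
\end{equation}
Here $D=\p_t+u\cdot\nabla$, $P=\rho\theta$ and $\St(u)=\mu(\nabla u+\nabla u^t)+\lambda(\dv u)\mathbb I$. The constants satisfy $\mu,\kappa>0$ and $2\mu+3\lambda>0$. As in \cite{HWW,JLM}, the gas constant and the heat capacity are normalized to one. We write $k=\kappa/2$ and $\nu=2\mu+\lambda$. If $P\to1$ as $\e\to0$, the formal limit is
\begin{equation}\label{LM}
\dv(u-k\nabla\theta)=0,\qquad \rho Du+\nabla\pi=\dv\St(u),\qquad \rho D\theta+\dv u=\kappa\Delta\theta,\qquad\rho\theta=1.
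\end{equation}

The rigorous theory of such limits goes back to Klainerman and Majda \cite{KM}. Temperature variations of order one were treated, locally in time, by M\'etivier and Schochet \cite{MS} for the Euler equations and by Alazard \cite{Al} for \eqref{NSF}. See \cite{GJJO} for recent work with boundaries.

Global results are known near the self-similar diffusion wave joining two temperatures $\theta_\pm$. Huang, Wang and Wang \cite{HWW} treated one dimension, with zero initial perturbation. Ju, Li and Meng \cite{JLM} treated $\Omega$. They take the perturbation of $(\rho,\e u,\theta)$ to be $O(\e^{3/2})$, and its non-zero modes to be $O(e^{-c_0\e^{-2}})$ with $c_0$ large. Both papers need $|\theta_+-\theta_-|$ to be small, and both treat ill-prepared data only locally in time.

At fixed Mach number this wave is the viscous contact wave. Its strength is also assumed small in the stability results \cite{HMX,HXY,HLM} and in the recent papers \cite{DHLX,HLWX,LL}. Zheng \cite{Zh} considered strong contact discontinuities in one dimension, under partly small perturbations.

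Our aim is a global theory for \eqref{NSF} with no restriction on the strength and with a smallness condition independent of $\e$. By a \emph{planar diffusion wave} we mean a solution of \eqref{LM} of the form
\begin{equation}\label{wave}
\p_t\bar\rho=k\p_1^2\ln\bar\rho,\qquad\bar\theta=1/\bar\rho,\qquad\bar u=k\p_1\bar\theta\,e_1,\qquad\bar\pi=(\nu-k)\p_1\bar u_1,
\end{equation}
depending on $(t,x_1)$, with $\bar\theta$ bounded above and away from zero. The initial temperature is smooth and satisfies
\begin{equation}\label{tail}
|\p_1^j(\bar\theta(0,x_1)-\theta_\pm)|\le C_je^{-c|x_1|}\qquad(\pm x_1\ge0,\ j\ge0).
\end{equation}
The numbers $\theta_\pm>0$ and $C_j$ are arbitrary. The self-similar wave $\bar\rho(x_1/\sqrt{1+t})$ of \cite{HWW,JLM}, which exists for all $\theta_\pm$ by \cite{vDP}, is a special case.

Section \ref{s2} contains the ansatz and the main theorems. The uniform estimates are proved in Section \ref{s3}, and convergence to three-dimensional limit flows in Section \ref{s4}.

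\subsection*{Notation}
\begin{itemize}
\item $\tau=1+t$, and $\|\cdot\|$ is the $L^2$ norm.
\item $\mathring f=\Do f=\int_{\mathbb T^2}f\,dx_2dx_3$ is the zero mode of $f$, and $f_{\neq}=f-\mathring f$.
\item The constants $c$, $C$ and those implicit in $\ls$ depend only on the wave and on $\mu,\lambda,\kappa$.
\item $\p_t$ and $\p_i$ are Eulerian derivatives. Subscripts $t,y$ denote derivatives in the mass coordinates $(t,y)$ defined below.
\end{itemize}

\section{Construction of the ansatz and main theorems}\label{s2}

\subsection{The ansatz}

Let $\bar y(0,x_1)=\int_0^{x_1}\bar\rho(0,\cdot)$, and let $G(t,y)$ be the bounded solution of
\[
G_t=ke^{-G}G_{yy},\qquad G(0,\bar y(0,x_1))=\ln\bar\theta(0,x_1).
\]
Define $\bar\xi(t,y)$ by $\bar\xi_y=e^G$, $\bar\xi_t=kG_y$, $\bar\xi(0,0)=0$, and let $\bar y(t,\cdot)$ be its inverse. The wave \eqref{wave} is then
\[
\bar\theta=e^{G(t,\bar y)},\qquad\bar u=kG_y(t,\bar y)e_1,\qquad\bar\pi=\Pi(t,\bar y),\qquad\text{where }\Pi=(\nu-k)G_t.
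\]
By the maximum principle the equation for $G$ is uniformly parabolic. By comparison, $|G-\ln\theta_\pm|\le C\exp(\mp ay+Ca^2t)$ for all $0<a\le c$. We take $a=c/\sqrt\tau$ and apply the H\"older and Schauder estimates \cite{LSU} on cylinders of size $\sqrt\tau\times\tau$. This gives
\begin{equation}\label{Gb}
\big|(\p/\p t)^i(\p/\p y)^j(G-\ln\theta_\pm)\big|\le C_{ij}\tau^{-i-j/2}e^{-c|y|/\sqrt\tau}\qquad(\pm y\ge0).
\end{equation}
For $j\ge1$, let $\mathcal B_j$ be the class of smooth $\gamma(t,y)$ whose derivatives of order $i$ in $t$ and $l$ in $y$ are $O(\tau^{-i-(j+l)/2}e^{-c|y|/\sqrt\tau})$. Thus $G_y\in\mathcal B_1$ and $G_t,\Pi\in\mathcal B_2$.

Given a solution of \eqref{NSF}, define its mass coordinate $y(t,x_1)$ by
\[
\p_1y=\mathring\rho,\qquad\p_ty=-\Do(\rho u_1),\qquad y(0,0)=0.
\]
Our ansatz for $(\theta,u,P)$ is $(e^G,kG_ye_1,e^{\e^2\Pi})$ evaluated at $y(t,x_1)$, rather than at $\bar y$. Functions of $(t,y)$ are always composed with this $y$ unless $\bar y$ is written.

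\subsection{Main results}

Put $q_0=(\rho_0\theta_0-1)/\e$ and
\[
N=\big\|\big(q_0,\,u_0-\bar u(0),\,\theta_0-\bar\theta(0)\big)\big\|_{L^1\cap H^2}+\big\|\big(\e q_0,\,\e(u_0-\bar u(0)),\,\theta_0-\bar\theta(0)\big)\big\|_{H^3}.
\]

\begin{Thm}[Uniform estimates]\label{T1}
For every planar diffusion wave \eqref{wave}--\eqref{tail} there are $\eta_0,\e_0,C>0$ with the following property. If $0<\e\le\e_0$ and $N\le\eta_0$, then \eqref{NSF} has a unique global solution with $(\rho-\bar\rho,u-\bar u,\theta-\bar\theta)\in C([0,\infty);H^3(\Omega))$. For all $t\ge0$,
\begin{align}
\big\|\nabla^j\big(\rho-\bar\rho,\ u-\bar u,\ \theta-\bar\theta,\ \e^{-1}(P-1)\big)\big\|&\le C(N+\e)(1+t)^{-\frac14-\frac j2},\qquad j=0,1,2,\label{main}\\
\big\|\nabla^3\big(\rho-\bar\rho,\ \e(u-\bar u),\ \theta-\bar\theta\big)\big\|&\le C(N+\e)(1+t)^{-\frac54}.\label{main3}
\end{align}
\end{Thm}

\begin{Cor}[Low Mach number limit]\label{C1}
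Under the same assumptions,
\[
\|(\rho-\bar\rho,u-\bar u,\theta-\bar\theta)\|_{L^\infty(\Omega)}\le C(N+\e)(1+t)^{-1/2}.
\]
So the solutions converge to the wave, uniformly on $[0,\infty)\times\Omega$, whenever $N\to0$ as $\e\to0$, however slowly.
\end{Cor}
\begin{proof}
Use \eqref{main} and $\|f\|_{L^\infty}\ls\|f\|^{1/2}\|\nabla f\|^{1/2}+\|\nabla^2f\|$.
\end{proof}

The density and the temperature can converge faster than the velocity. Set
\[
N_0=\|(\rho_0-\bar\rho(0),\theta_0-\bar\theta(0))\|_{L^1\cap H^2},\qquad\mathcal N=\sup_{t}\,(1+t)^{5/4}\|(\rho,u,\theta)_{\neq}(t)\|_{H^1}.
\]
Then $N_0\ls N$. Also $\mathcal N\ls N+\e$, by \eqref{main} and Poincar\'e's inequality.

\begin{Thm}[Refined estimates]\label{T2}
Under the assumptions of Theorem \ref{T1},
\begin{align}
\|\nabla^j(\rho-\bar\rho,\theta-\bar\theta)\|&\le C(N_0+\e N+\e^2+\mathcal N)(1+t)^{-\frac14-\frac j2},\qquad j=0,1,2,\label{ref}\\
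\|(\rho,u,\theta)_{\neq}(t)\|_{H^1}&\le Ce^{C\e^{-2}-ct}\|(\rho_0,u_0,\theta_0)_{\neq}\|_{H^1}^{1/2}.\label{exp}
\end{align}
\end{Thm}

For well-prepared perturbations of fixed size, the limit is a three-dimensional flow.

\begin{Thm}[Three-dimensional limit flows]\label{T3}
Suppose that $\dv(u_*-k\nabla\theta_*)=0$ and $\|(u_*-\bar u(0),\theta_*-\bar\theta(0))\|_{L^1\cap H^3}\le\eta_0/2$. Then \eqref{LM} has a global solution $(u^0,\theta^0)$ with data $(u_*,\theta_*)$ which satisfies \eqref{main} with $\eta_0$ in place of $N+\e$. For every family of data with $N\le\eta_0$ and $(q_0,u_0-u_*,\theta_0-\theta_*)\to0$ in $L^2$, the solutions of \eqref{NSF} satisfy
\[
\lim_{\e\to0}\ \sup_{t\ge0}\big\|\big(\e^{-1}(P-1),\ u-u^0,\ \theta-\theta^0\big)\big\|_{H^1\cap L^\infty}=0.
\]
\end{Thm}

\begin{Rem}[Comparison with \cite{JLM}]
The hypotheses of the global theorem of \cite{JLM} imply $N_0+\e N\ls\e^{3/2}$. They also make the right side of \eqref{exp} exponentially small. Their profile differs from \eqref{wave} by $O(\e^2)$. For their data, Theorems \ref{T1} and \ref{T2} therefore give, for waves of any strength,
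\[
\|\nabla^j(\rho-\bar\rho,\e(u-\bar u),\theta-\bar\theta)\|^2\le C\e^3(1+t)^{-\frac12-j},\qquad j=0,1,2.
\]
For $j=0,1$ these are their rates. For $j=2$ their rate is $\e(1+t)^{-3/2}$. Theorem \ref{T1} itself allows perturbations of $u$, $\theta$ and $\e^{-1}(P-1)$ that do not shrink with $\e$, in all modes.
\end{Rem}

\begin{Rem}[Optimality]
Take the self-similar wave with $\theta_+\ne\theta_-$, and take as data its translate by a small $a>0$, so that $N\ls a$. By Theorem \ref{T1} for the translated wave,
\[
\|\nabla^j(\theta-\bar\theta)\|\ge(ca-C\e)(1+t)^{-\frac14-\frac j2}.
\]
Hence the decay rates and the linear dependence on $N$ in \eqref{main} are optimal. The terms $\e$ in \eqref{main} and $\e^2$ in \eqref{ref} are also optimal; see Remark \ref{sharp}.
\end{Rem}

\begin{Rem}[Strong contact waves]
For planar data, $(\rho,\e u,\theta)(\e^2t,\e x_1)$ solves \eqref{NSF} with Mach number one. So Theorem \ref{T1} also gives the stability, with optimal decay, of one-dimensional viscous contact waves of any strength whose initial width $\e^{-1}$ is large enough.
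\end{Rem}

\begin{Rem}[What is not proved]
The perturbation must be small, although the wave need not be. For ill-prepared three-dimensional data of fixed size we obtain global bounds and decay, but we do not identify the limit. Finally, \eqref{ref} improves on \eqref{main} only when $\mathcal N\ll N+\e$, and the only criterion for this that we prove in terms of the data is \eqref{exp}.
\end{Rem}

\subsection{Challenges and strategy}
\begin{itemize}
\item \emph{Large coefficients.} For a strong wave, the terms $\tau^{-1}\|U\|^2$ in an energy estimate for the perturbation $U$ cannot be absorbed. We use energy estimates only at top order, where interpolation reduces everything to $\|U\|$. We then bound $\|U\|$ by duality, with adjoint problems that remain stable for any strength.

\item \emph{Transport of the profile.} In Eulerian variables the temperature perturbation is forced by $(u_1-\bar u_1)\p_1\bar\theta$, whose coefficient is of size $\tau^{-1/2}$. Our ansatz removes the zero mode of this term. Afterwards we bound the displacement of the profile by testing the conservation laws against steps that move at the sound speeds. Mass coordinates and a displacement bound are also used, for weak waves in one dimension, in \cite{LL}.

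\item \emph{Non-zero modes of fixed size.} These make the averaged acoustic system singular in $\e$. We therefore keep the three-dimensional sound speed of the actual solution in the adjoint problem.
\end{itemize}
Several tools are borrowed. The effective velocity and the $\e$-weighted norm are from \cite{Al}. The use of $\dv(\theta\nabla)$ and $\curl(\theta^{-1}\cdot)$ follows \cite{MS}, and the density estimate follows \cite{MN}. The decomposition into modes is that of \cite{DHLX,JLM}, and the effective viscosity is Kawashima's \cite{Ka}. The multiplier in Lemma \ref{adj} is related to the weighted estimates of \cite{HMX,HLM}. Pressure and entropy are also estimated separately in \cite{HLWX}.

\section{Uniform estimates}\label{s3}

\subsection{Perturbation equations}

Define $\zeta,\ell,p,w,v,d,g$ by
\[
\ln\theta=G+\zeta,\quad\ell=\ln P=\e^2\Pi+\e p,\quad w=\frac{k\nabla\theta}{P}=\frac{k\nabla\ln\theta}{\rho},\quad v=u-w,\quad d=\dv v,\quad g=k\theta\Delta\zeta.
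\]
Put $Q=P^{-1}\St(u):\nabla u$, $J=2w\cdot\nabla\ell+\e^2Q$ and $B(w,u)=w\dv u-\sum_jw_j\nabla u_j$. From \eqref{NSF},
\begin{equation}\label{id}
h:=D\ln\theta=\dv w-d+J,\quad D\ell=-2d+J,\quad\rho Dw=k\nabla h+\rho B(w,u),\quad\curl w=-\nabla\ell\times w.
\end{equation}
For a function $\gamma(t,y)$ we have
\begin{equation}\label{chain}
\nabla\gamma=(1+r)e^{-G}\gamma_ye_1,\quad D\gamma=\gamma_t+\sigma\gamma_y,\qquad r=\Do e^{\ell-\zeta}-1,\quad\sigma=\mathring\rho u_{1\neq}-\Do(\rho u_{1\neq}).
\end{equation}
Set
\[
\tilde w=w-kG_ye_1=k\rho^{-1}\nabla\zeta+k(\mathring\rho/\rho-1)G_ye_1,\qquad\tilde u=u-kG_ye_1=v+\tilde w.
\]
Then $\dv w=G_t+g+R_0$, where
\[
R_0=rG_t+(P^{-1}-1)g+k\nabla\rho^{-1}\cdot\nabla\zeta+k\p_1\big((\mathring\rho/\rho-1)G_y\big).
\]
With $R_*=(\nu-k)R_0-kJ$ it follows that
\begin{equation}\label{visc}
\nu\dv u-kh=(\nu+k)d+(\nu-k)g+\Pi+R_*.
\end{equation}
Since $\dv\St(u)=\nu\nabla\dv u-\mu\curl\curl u$, we arrive at
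\begin{equation}\label{sys}
\left\{\begin{aligned}
&\p_tp+2\e^{-1}d=R_1,\\
&\theta^{-1}\p_tv+\e^{-1}\nabla p=\mathcal A+R_2,\qquad\mathcal A=-\mu\curl\curl v+\nabla\big((\nu+k)d+(\nu-k)g\big),\\
&\p_t\zeta+d-g=R_3,
\end{aligned}\right.
\end{equation}
where
\begin{align*}
R_1&=(w-v)\cdot\nabla p+\e(2w\cdot\nabla\Pi-D\Pi+Q),\\
R_2&=(P^{-1}-1)(\mathcal A+\nabla\Pi)+P^{-1}\big(\nabla R_*+\mu\curl(\nabla\ell\times w)\big)-\theta^{-1}\big(u\cdot\nabla v+B(w,u)\big),\\
R_3&=R_0+J-u\cdot\nabla\zeta-\sigma G_y.
\end{align*}

\subsection{Statement of the a priori estimates}

We use the classical local theory \cite{MN} in the following form. For fixed $\e$, an $H^3$ perturbation of the wave with density and temperature bounded away from zero generates a unique local solution in $C([0,T];H^3)$. It can be continued as long as this norm and these lower bounds are controlled, and higher regularity is propagated. By mollifying the data and passing to the limit at fixed $\e$, we may assume that the perturbation lies in every $H^n$.

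We work with the norms
\[
|f|_n=\sum_{i\le n}\tau^{\frac i2-\frac14}\|\nabla^if\|.
\]
Apply the one-dimensional Gagliardo--Nirenberg inequalities to $\mathring f$, and the Poincar\'e and Sobolev inequalities to $f_{\neq}$. This gives $\|f\|_{L^4}\ls\tau^{1/8}|f|_1$ and
\begin{equation}\label{rules}
\begin{gathered}
|\nabla f|_n+|f_{\neq}|_n\ls\tau^{-1/2}|f|_{n+1},\qquad\|f\|_{L^\infty}\ls|f|_1+\tau^{-3/4}|f|_2,\qquad|f_1f_2|_0\ls|f_1|_1|f_2|_1,\\
|f_1f_2|_n\ls|f_1|_2|f_2|_n\quad(n\le2),\qquad|f_1f_2|_3\ls|f_1|_3|f_2|_2+|f_1|_2|f_2|_3.
\end{gathered}
\end{equation}
On functions of $x_1$ alone, $|\cdot|_n$ is an algebra norm for every $n\ge1$.

Let $U=(p,v,\zeta)$ and $W=(U,\nabla\zeta)$, and define
\begin{align*}
X_0&=\e+\tau^{1/2}|U|_0,& X&=\e+\tau^{1/2}\big(|W|_2+\e|\nabla(p,u)|_2\big),\\
Z&=\e X+\tau^{1/2}|\zeta|_2,& Y&=\e+\tau^{1/2}\big(|W|_3+\e|\nabla u|_3\big).
\end{align*}
Thus $Z\ls X\ls Y$. On an interval $[0,T]$ we put
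\begin{gather*}
M=N+\sup X+\sup\Big(\frac1\tau\int_0^tY^2\Big)^{1/2},\qquad M_Z=N_0+\e M+\sup Z,\\
M_*=\sup\tau^{-1/8}X,\qquad A=N+\e+M^2+M_*.
\end{gather*}

\begin{Prop}[A priori estimates]\label{apriori}
There is $\eta>0$ such that, if $M\le\eta$ on $[0,T]$, then $M\ls N+\e$ and $M_Z\ls N_0+\e M+\mathcal N$, uniformly in $T$.
\end{Prop}

From now on we assume $M\le\eta$, with $\eta$ small. In particular $\e\le\eta$, $A\ls M$ and $M_Z\ls M$. A dyadic decomposition gives
\begin{equation}\label{intY}
\int_0^T\tau^{-1-a}(1+Y)\,dt\le C_a\quad(a>0),\qquad\int_0^t\tau^{-1/2}Y\ls(1+t)^{1/2}.
\end{equation}
At $t=0$ we have $|y-\bar y|\le N_0$ and $\p_1(y-\bar y)=\mathring\rho_0-\bar\rho(0)$. Therefore
\begin{equation}\label{init}
X+\|(\e^{-1}(P-1),\tilde u)\|_{L^1}\ls N+\e,\qquad\|\zeta\|_{H^2}+\|1/\mathring\rho-e^G\|_{L^1}\ls N_0\qquad\text{at }t=0.
\end{equation}
We shall also need the potential temperature $s=\theta P^{-1/2}$.

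\begin{Lem}\label{basic}
We have $|\gamma|_4\ls\tau^{-j/2}$ for $\gamma\in\mathcal B_j$. Let $a$ be one of $\rho,\mathring\rho,\theta,P,s,e^G$ or its inverse. Then $\|a\|_{L^\infty}+\tau^{1/2}|\nabla a|_2\ls1$, and
\begin{equation}\label{comm}
|af|_n\ls|f|_n\quad(0\le n\le3),\qquad\|[\nabla^n,a]f\|\ls\tau^{\frac14-\frac n2}|f|_{n-1}\quad(1\le n\le3).
\end{equation}
Moreover,
\begin{gather}
\begin{gathered}
|\ell|_2\ls\tau^{-1/2}\e X,\qquad|(r,\mathring\rho/\rho-1,\rho-e^{-G})|_2\ls\tau^{-1/2}Z,\qquad|(\ell,\zeta,r,\mathring\rho/\rho-1)|_3\ls X,\\
|(\tilde u,\tilde w,\sigma)|_2\ls\tau^{-1/2}X,\qquad|(\tilde u,\tilde w,\sigma)|_3\ls\tau^{-1/2}Y,\qquad|(u,w)|_2\ls\tau^{-1/2},
\end{gathered}\label{b1}\\[3pt]
\begin{gathered}
|J|_1+\e|R_1|_1\ls\tau^{-3/2}\e X,\qquad|R_0|_1\ls\tau^{-3/2}Z,\qquad|R_3|_1\ls\tau^{-3/2}(Z+\tau|u_{\neq}|_1),\\
\tau^{1/2}|R_2|_1+|(J,R_0,\e R_1,R_3)|_2\ls\tau^{-1}X(1+Y),
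\end{gathered}\label{b2}\\[3pt]
|\p_t(\theta,s)|_2\ls\tau^{-1}(1+Y),\qquad|\p_ts|\ls\tau^{-1}e^{-c|y|/\sqrt\tau}+\tau^{-3/2}(1+Y)\ \text{ pointwise}.\label{b3}
\end{gather}
\end{Lem}

\begin{proof}
By \eqref{rules}, $\ell$ and $\zeta$ are bounded, so $\rho,\theta,P$ are comparable to $1$. The definition of $X$ gives $|(\e p,\zeta)|_3\ls X$. We now induct on $n\le3$. The bound for $|\Pi|_n$ gives $|r|_n\ls|(\ell,\zeta)|_n\ls1$. Then \eqref{chain}, in which $e^{-G}\gamma_y\in\mathcal B_{j+1}$, gives the bound for $|\gamma|_{n+1}$. The assertions on $a$, \eqref{comm} and \eqref{b1} follow from \eqref{rules} and the formulas for $r$, $\sigma$ and $\tilde w$.

Each term in \eqref{b2} is a product of factors that are bounded in \eqref{b1} or below:
\begin{gather*}
|g|_1\ls\min(\tau^{-1}X,\tau^{-3/2}Y),\qquad|g|_2\ls\tau^{-1}Y,\qquad|\mathcal A|_0\ls\tau^{-3/2}X,\qquad|\mathcal A|_1\ls\tau^{-3/2}Y,\\
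\e|Q|_1\ls|\nabla u|_1\,\e|\nabla u|_2\ls\tau^{-3/2}X,\qquad\e^2|Q|_2\ls\tau^{-1}X^2,\qquad|\sigma|_1\ls|u_{\neq}|_1\ls\tau^{-1}X.
\end{gather*}
The only cancellation is in $B$. It vanishes at $w=u=kG_ye_1$, so $B(w,u)=B(\tilde w,u)+B(kG_ye_1,\tilde u)$ and $|B(w,u)|_1\ls\tau^{-3/2}X$.

Finally, \eqref{id} gives $\p_t\ln\theta=h-u\cdot\nabla\ln\theta$ and
\[
\p_t\ln s=(G_t-\mathring\rho u_1G_y)+\big(g+R_0+\tfrac12J-u\cdot\nabla(\zeta-\tfrac12\ell)\big).
\]
The last bracket is $O(\tau^{-3/2}(1+Y))$ in $|\cdot|_1$ and $O(\tau^{-1}(1+Y))$ in $|\cdot|_2$. With \eqref{rules} this proves \eqref{b3}.
\end{proof}

\subsection{Estimates for the zero mode}

\subsubsection*{Step 1. The acoustic system}
Let $\Pi^*=\Pi+\frac12k^2e^{-G}G_y^2\in\mathcal B_2$ and
\[
n=\e^{-1}(P-1)+\tfrac\e2\rho|u|^2-\e\Pi^*,\qquad\text{so that}\quad|n-p|_2\ls\e\tau^{-1}.
\]
We use conservation of total energy, conservation of momentum, the identity $k\p_t\ln\theta=kh-\rho u\cdot w$, and \eqref{visc}. They give
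\begin{equation}\label{cons}
\p_tn+\dv(2\e^{-1}Pv+\e\mathbf j)=-\e\p_t\Pi^*,\qquad\p_t(\rho v)+\e^{-1}\nabla n=\nabla\big((\nu+k)d+F\big)+H,
\end{equation}
where $\mathbf j=\frac12\rho|u|^2u-\St(u)u$ and
\begin{align*}
F&=(\nu-k)g+R_*+\tfrac12\big(\rho|w|^2-k^2e^{-G}G_y^2\big)+\rho\big(u_2^2+u_3^2-\tfrac12|v|^2\big),\\
H&=-\mu\curl\curl u-\dv(\rho u\otimes u)+\nabla(\rho u_1^2).
\end{align*}
Note that $\mathring H_1=0$. Also, $H$ does not change if we subtract $k^2e^{-G}G_y^2e_1\otimes e_1$ from the tensor $\rho u\otimes u$ in both of its last terms.

Next put $\beta=(\nu+k)/2$, $\mathcal L=\dv(s\nabla\cdot)$ and $m=\rho v+\frac12\e\beta\nabla p$. Since $s\rho=\sqrt P$, equations \eqref{cons} and $\eqref{sys}_1$ yield
\begin{equation}\label{ac}
\left\{\begin{aligned}
&\p_tn+2\e^{-1}\dv(sm)-\beta\mathcal Ln=\dv F_1-\e\p_t\Pi^*,\\
&\p_tm+\e^{-1}\nabla n-\beta\nabla\dv(sm)=\nabla F_2+H,
\end{aligned}\right.
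\end{equation}
with
\[
F_1=2\e^{-1}(\sqrt P-P)v+\beta s\nabla(p-n)-\e\mathbf j,\qquad F_2=F+\tfrac12\e\beta R_1+\beta\dv\big((1-\sqrt P)v\big)-\tfrac12\e\beta^2\mathcal Lp.
\]
Lemma \ref{basic} gives
\begin{equation}\label{Fb}
\|(F,F_1,F_2)\|\ls\tau^{-3/4}X^2+\tau^{-5/4}X,\qquad\|H\|\ls\tau^{-5/4}X,\qquad\|\mathbf j\|\ls\tau^{-5/4},\qquad\|\p_t\Pi^*\|_{L^1}\ls\tau^{-3/2}.
\end{equation}
The point is that the terms of the critical size $\tau^{-3/4}$ are all quadratic in $X$.

\subsubsection*{Step 2. The adjoint problem}
Let $\mathcal G\subset L^2(\Omega)^3$ be the space of square integrable gradients. Fields in $\mathcal G^\perp$ are divergence free, and their first component has vanishing zero mode. For $b=s\nabla\phi$ put $b^\flat=b-\mathring b_1e_1$. Since $\Do b_1^\flat=0$,
\[
\int s^{-1}|b^\flat|^2=-\int\phi_{\neq}\dv b-\int(s^{-1})_{\neq}\,b_1^\flat\,\mathring b_1.
\]
By Poincar\'e's inequality, $\|\phi_{\neq}\|\ls\|(b_2,b_3)\|\le\|b^\flat\|$. Hence
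\begin{equation}\label{flat}
\|b^\flat\|\ls\|\dv b\|+\|(s^{-1})_{\neq}\mathring b_1\|,\qquad\text{where }|(s^{-1})_{\neq}|_2\ls\tau^{-1/2}.
\end{equation}

\begin{Lem}\label{adj}
Let $i\in\{0,1\}$, and let $(f,b)$ be a regular solution on $[0,T]$ of
\begin{equation}\label{adjeq}
\p_tf+\e^{-1}\dv b+\beta\mathcal Lf=0,\qquad\p_tb+2\e^{-1}s\nabla f+\beta s\nabla\dv b=\varpi+i\,b\,\p_t\ln s,
\end{equation}
with $b/s\in\mathcal G$ and $\varpi\in\mathcal G^\perp$. Then $\|(f,b)(t)\|\ls\|(f,b)(T)\|$ for $0\le t\le T$.
\end{Lem}

\begin{proof}
Put $\mathcal E=\int(f^2+|b|^2/2s)$, $\mathcal D=\|\nabla f\|^2+\|\dv b\|^2$ and $\Gamma=(1+y^2/\tau)^{-1}$. The singular terms and $\varpi$ drop out of $\mathcal E'$, so $\mathcal E'\ge c\mathcal D-C\int|\p_ts||b|^2$. By \eqref{flat}, $\|b^\flat\|^2\ls\sqrt{\mathcal E\mathcal D}+\tau^{-1/2}\mathcal E$. Thus \eqref{b3} gives
\[
\mathcal E'\ge c\mathcal D-C\tau^{-1}\int\Gamma\mathring b_1^2-C\tau^{-1}\sqrt{\mathcal E\mathcal D}-C\tau^{-3/2}(1+Y)\mathcal E.
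\]

To control the second term, let $\chi=\tau^{-1/2}\exp(\Lambda\arctan(y/\sqrt\tau))$. By \eqref{Gb} we can fix $\Lambda$ so large that $\p_1(\chi e^G)\ge0$. Also $c\tau^{-1}\Gamma\le\p_1\chi\ls\tau^{-1}$ and $|\p_t\chi|\ls\tau^{-3/2}$. For $I=\e\int\chi\mathring f\mathring b_1$, we use $\mathring\varpi_1=0$ and find
\begin{align*}
I'={}&\frac12\int\p_1\chi\,\mathring b_1^2+\int\p_1(\chi e^G)\mathring f^2-2\int\chi\mathring f(s-e^G)\p_1f\\
&+\e\beta\int\big(s\,\p_1(\chi\mathring b_1)\p_1f+\p_1(\chi s\mathring f)\dv b\big)+\e\int\mathring f\big(\p_t\chi\,\mathring b_1+i\chi b_1\p_t\ln s\big).
\end{align*}
Since $\|s-e^G\|_{L^\infty}\ls\tau^{-1/2}$,
\[
I'\ge c\tau^{-1}\int\Gamma\mathring b_1^2-C\e\mathcal D-C\tau^{-1}\sqrt{\mathcal E\mathcal D}-C\tau^{-3/2}(1+Y)\mathcal E.
\]
Fix a large constant $K$, and then take $\eta$, and hence $\e$, small. Then $\mathcal E+KI$ is comparable to $\mathcal E$, and $(\mathcal E+KI)'\ge-C\tau^{-3/2}(1+Y)\mathcal E$. Gr\"onwall's inequality and \eqref{intY} finish the proof.
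\end{proof}

\begin{Lem}\label{zac}
On $[0,T]$ we have $\tau^{1/2}\|(\mathring p,\mathring v_1)\|^2\ls AM$.
\end{Lem}

\begin{proof}
It suffices to consider $t=T$. Write $\tau_T=1+T$. Solve backward in time the triangular parabolic system
\[
\p_tf+\e^{-1}f_1+\beta\mathcal Lf=0,\qquad\p_tf_1+2\e^{-1}\mathcal Lf+\beta\mathcal Lf_1=0,\qquad(f,f_1)(T)=(\mathring n,\p_1\mathring m_1)(T).
\]
Put $\hat b(t)=\mathring m_1(T)e_1+\int_t^Ts\nabla(2\e^{-1}f+\beta f_1)$, so that $\dv\hat b=f_1$. Let $b(t)$ be the projection of $\hat b(t)$ on $s\mathcal G$ along $\mathcal G^\perp$. These two spaces are orthogonal complements for the weight $1/s$.

Then $(f,b)$ solves \eqref{adjeq} with $i=0$ and $\varpi=\p_t(b-\hat b)$. The pair $(f_1,2s\nabla f)$ solves \eqref{adjeq} with $i=1$ and $\varpi=0$. We have $|(n,m)|_1\ls\tau^{-1/2}X$. So Lemma \ref{adj}, the identity $\p_1\mathring b_1=\mathring f_1$ and \eqref{flat} give, on $[0,T]$,
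\[
\|(f,b)\|\ls M\tau_T^{-1/4},\qquad\|(\nabla f,\dv b)\|\ls M\tau_T^{-3/4},\qquad\|(\mathring f,\mathring b_1)\|_{L^\infty}+\|b^\flat\|\ls M\tau_T^{-1/2}.
\]

We next bound $\varpi$. Differentiating $b=s\nabla\phi$ in time shows that $\varpi/s-s^{-2}b\,\p_ts\in\mathcal G$. Hence
\[
\int s^{-1}|\varpi|^2=\int\varpi\cdot\big(s^{-2}\p_ts\,b^\flat+(s^{-2}\p_ts)_{\neq}\mathring b_1e_1\big),
\]
and \eqref{b3} gives $\|\varpi\|\ls\tau^{-1}(1+Y)M\tau_T^{-1/2}$.

By \eqref{ac}, \eqref{adjeq} and $\mathring H_1=0$,
\[
\frac d{dt}\int(nf+m\cdot b)=\int\big(-F_1\cdot\nabla f-F_2\dv b-\e\mathring f\p_t\Pi^*+H\cdot b^\flat+m\cdot\varpi\big).
\]
By \eqref{Fb} and \eqref{intY}, the integral of the right side over $[0,T]$ is at most a constant times
\[
M\tau_T^{-3/4}\big(M^2\tau_T^{1/4}+M_*\big)+M\tau_T^{-1/2}\Big(\e+M_*\int_0^T\tau^{-9/8}(1+Y)\,dt\Big)\ls AM\tau_T^{-1/2}.
\]
At $t=T$ the pairing equals $\|(\mathring n,\mathring m_1)\|^2+\int m\cdot b^\flat$, and the last term is $O(M_*M\tau_T^{-1/2})$. At $t=0$ we write
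\begin{equation}\label{m0}
\Do(\rho v_1)=\Do(\rho\tilde u_1)-k\p_1\mathring\zeta.
\end{equation}
We pair the $L^1$ terms of \eqref{init} with $(\mathring f,\mathring b_1)$, integrate the $\p_1$-derivatives by parts, and use $\|f_{\neq}\|\ls\|\nabla f\|$. This bounds the pairing at $t=0$ by $C(N+\e)M\tau_T^{-1/2}$.

Thus $\tau_T^{1/2}\|(\mathring n,\mathring m_1)(T)\|^2\ls AM$. Finally, $\tau^{1/4}\|(\mathring n-\mathring p,\mathring m_1-\mathring\rho\mathring v_1)\|\ls\tau^{-1/2}X\le M_*$.
\end{proof}

\subsubsection*{Step 3. The entropy and shear modes}
Put $V=1/\mathring\rho$, $\mathsf u=V\Do(\rho u)$, $\mathsf v=V\Do(\rho v)$ and $\mathsf a=V\mathring n$. In mass coordinates, a balance law $\p_ta+\dv\mathbf F=S$ becomes
\[
(V\mathring a)_t+(\mathring{\mathbf F}_1-\mathring a\mathsf u_1)_y=V\mathring S.
\]
Also $\mathsf u=\mathsf v+k(G+\mathring\zeta)_ye_1$. The continuity equation and \eqref{cons} therefore give
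\begin{equation}\label{lag}
(V-e^G)_t=\mathsf v_{1y}+k\mathring\zeta_{yy},\qquad\e\mathsf a_t+2\mathsf v_{1y}=F_{3y}+H_3,\qquad\e\mathsf v_{1t}+(e^{-G}\mathsf a)_y=F_{4y},
\end{equation}
where $H_3=-\e^2V\p_t\Pi^*$ and
\[
F_3=2\Do\big((V\rho-P)v_1\big)-\e^2\mathring{\mathbf j}_1+\e\mathring n\mathsf u_1,\qquad F_4=\e\big((\nu+k)\mathring d+\mathring F+\mathring\rho\mathsf v_1\mathsf u_1\big)-re^{-G}\mathsf a.
\]
By \eqref{b1} and \eqref{Fb},
\begin{equation}\label{F34}
\|(F_3,F_4)\|\ls\tau^{-3/4}(\e X+XZ),\qquad\|H_3\|_{L^1}\ls\e^2\tau^{-3/2}.
\end{equation}

\begin{Lem}\label{zen}
On $[0,T]$,
\[
\tau^{1/2}\|\mathring\zeta\|^2\ls M_Z(N_0+\e M+MM_Z),\qquad\tau^{1/2}\|(\mathring v_2,\mathring v_3)\|^2\ls AM.
\]
\end{Lem}

\begin{proof}
Let $\mathsf z=V-e^G+\frac\e2\mathsf a$. Since $e^{-G}V=1/\Do e^{\ell-\zeta}$, we have $|\mathring\zeta-e^{-G}\mathsf z|_1\ls\tau^{-1/2}(\e X+Z^2)$. By \eqref{lag},
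\[
\mathsf z_t=k(e^{-G}\mathsf z)_{yy}+F_{5y}+\tfrac12H_3,\qquad\|F_5\|\ls\tau^{-3/4}(\e X+XZ).
\]
Let $\varphi$ solve $\varphi_t+ke^{-G}\varphi_{yy}=0$ with $\varphi(T)=\mathsf z(T)$. By the maximum principle, $\|\varphi\|_{L^\infty}\ls M_Z\tau_T^{-1/2}$. Moreover $\frac d{dt}\int\varphi_y^2\,dy=2k\int e^{-G}\varphi_{yy}^2\,dy\ge0$, so $\|\varphi_y\|\ls M_Z\tau_T^{-3/4}$. Therefore
\[
\|\mathsf z(T)\|^2\ls M_Z\tau_T^{-1/2}\big(\|\mathsf z(0)\|_{L^1}+\e^2\big)+M_Z\tau_T^{-3/4}\int_0^T\|F_5\|\,dt.
\]
With \eqref{init} this gives the first claim.

For $j=2,3$, the momentum equation reads $\mathsf u_{jt}=\mu(\mathring\rho\mathsf u_{jy})_y+K_{jy}$, where
\[
K_j=-\Do\big(\rho(u_1-\mathsf u_1)(u_j-\mathsf u_j)\big)+\mu\p_1(\mathring u_j-\mathsf u_j),\qquad\mathsf u-\mathring u=V\Do(\rho_{\neq}u_{\neq}).
\]
Thus $\|\p_1K_j\|_{L^1}\ls\|(\rho,u)_{\neq}\|_{H^2}^2\ls\tau^{-5/2}X^2$. The linear equation is a contraction in $L^1(dy)$, so $\|\mathsf u_j\|_{L^1}\ls N+M^2$. Hence $\|\mathsf u_j\|^2\le\|\mathsf u_j\|_{L^1}\|\mathsf u_j\|_{L^\infty}\ls AM\tau^{-1/2}$. Finally, $\mathsf u_j=\mathsf v_j$ and $\tau^{1/4}\|\mathsf v_j-\mathring v_j\|\ls X^2$.
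\end{proof}

\subsubsection*{Step 4. The displacement of the profile}

\begin{Lem}\label{shift}
Let $\gamma\in\mathcal B_j$, or let $\gamma=G$ and $j=0$. Then $|\gamma(t,y)-\gamma(t,\bar y)|_3\ls M_Z\tau^{-(j+1)/2}$ on $[0,T]$.
\end{Lem}

\begin{proof}
Let $\xi(t,\cdot)$ be the inverse of $y(t,\cdot)$, and put $\Phi=\xi-\bar\xi$. Then
\[
\Phi_y=V-e^G,\qquad\Phi_t=\mathsf v_1+k\mathring\zeta_y,\qquad|\Phi(0,\cdot)|\ls N_0.
\]
Fix a smooth $\psi\ge0$ of integral one, supported in $[-1,1]$. Let $L=\sqrt{1+T}$ and $c_\pm=\sqrt{2/\theta_\pm}$, and set
\[
\psi_0(y)=L^{-1}\psi(y/L),\qquad\psi_\pm(t,y)=\psi_0\big(y\mp c_\pm(T-t)/\e\big).
\]
Let $\Psi_0,\Psi_\pm$ be the primitives of $\psi_0,\psi_\pm$ that vanish at $-\infty$. Define
\[
\varphi_1=\tfrac12c_+(\Psi_0-\Psi_+)+\tfrac12c_-(\Psi_0-\Psi_-),\qquad\varphi_2=\Psi_+-\Psi_-.
\]
These functions are bounded, have compact support and vanish at $t=T$. They satisfy $\|\varphi_{iy}\|\ls L^{-1/2}$. By \eqref{lag}, with all integrals taken in $y$,
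\begin{align*}
\e\frac d{dt}\int(\mathsf a\varphi_1+\mathsf v_1\varphi_2)={}&(c_++c_-)\int\mathsf v_1\psi_0+\sum_\pm\pm\int\mathsf a\,(e^{-G}-\theta_\pm^{-1})\psi_\pm\\
&+\int(H_3\varphi_1-F_3\varphi_{1y}-F_4\varphi_{2y}).
\end{align*}

Integrate over $[0,T]$. The left side is $O(\e M)$, by \eqref{init} and \eqref{m0}. The last integral contributes $O(M_Z)$, by \eqref{F34}. On the support of $\psi_\pm$, \eqref{Gb} gives $|e^{-G}-\theta_\pm^{-1}|\ls e^{-c(T-t)/(\e L)}$. So the sum contributes at most
\[
CML^{-1/2}\int_0^T\tau^{-1/4}e^{-c(T-t)/(\e L)}\,dt\ls\e M,
\]
as one sees by splitting the integral at $T/2$. Hence $|\int_0^T\!\int\mathsf v_1\psi_0|\ls M_Z$.

We also have $\int_0^T\|\mathring\zeta_y\|\|\psi_0\|\,dt\ls M_Z$, and therefore $|\int\Phi(T)\psi_0|\ls M_Z$. Since $\|\Phi_y(T)\|\ls M_ZL^{-1/2}$, it follows that $|\Phi(T,y)|\ls M_Z(1+|y|/L)^{1/2}$. The same argument applies at every earlier time. As $\bar y$ is Lipschitz in $x_1$,
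\[
|y-\bar y|\ls M_Z(1+|y|/\sqrt\tau)^{1/2}.
\]
The mean value theorem now gives the claim in $|\cdot|_0$. For derivatives, put $\gamma^\sharp=e^{-G}\gamma_y\in\mathcal B_{j+1}$ and induct on the order, using
\[
\p_1\big(\gamma(y)-\gamma(\bar y)\big)=r\gamma^\sharp(y)+\gamma^\sharp(y)-\gamma^\sharp(\bar y).\qedhere
\]
\end{proof}

\subsection{Estimates for the non-zero modes}

For Theorem \ref{T1} we need only Poincar\'e's inequality:
\begin{equation}\label{nz}
\tau^{1/4}\|U_{\neq}\|\ls\tau^{1/4}\|\nabla^2U\|\le\tau^{-1}X\le M_*.
\end{equation}
The next lemma is used only in Theorem \ref{T2}. It adapts the corresponding estimate of \cite{JLM} to strong waves.

\begin{Lem}\label{nzexp}
The estimate \eqref{exp} holds on $[0,T]$.
\end{Lem}

\begin{proof}
For $j=2,3$, the functions $(\phi,\psi,\vartheta)=\p_j(\ln\rho,\e u,\ln\theta)$ have vanishing zero mode. They solve
\begin{align*}
D\phi+\e^{-1}\dv\psi&=f_1:=-\e^{-1}\psi\cdot\nabla\ln\rho,\\
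\rho D\psi+\e^{-1}\nabla\big(P(\phi+\vartheta)\big)-\dv\St(\psi)&=f_2:=\e^{-1}\phi\nabla P-\rho\psi\cdot\nabla u-\e\phi\dv\St(u),\\
PD\vartheta+\e^{-1}P\dv\psi-\kappa\Delta(\theta\vartheta)-2\e\St(u):\nabla\psi&=f_3:=-\e^{-1}P\psi\cdot\nabla\ln\theta-P(\phi+\vartheta)(2\dv w+J).
\end{align*}
Put $\mathcal E=\int(P\phi^2+\rho|\psi|^2+P\vartheta^2)$ and $\alpha=\tau^{-1/2}(\e^{-1}+Y)$. By Lemma \ref{basic},
\[
\|f_i\|\ls\alpha\sqrt{\mathcal E},\qquad\|(\nabla u,DP)\|_{L^\infty}\ls\alpha,\qquad\|\nabla(\e u,\theta)\|_{L^\infty}\ls\tau^{-1/2}.
\]
Multiply the equations by $P\phi$, $\psi$ and $\vartheta$. The singular terms cancel, and
\[
\mathcal E'+c\|\nabla(\psi,\vartheta)\|^2\le C\alpha\mathcal E.
\]

Let $\mathbf b=-\nabla\Delta^{-1}\phi$, so that $\|\mathbf b\|_{H^1}\ls\|\phi\|$. The first equation gives $\|\e D\mathbf b\|\ls\|\psi\|+\alpha\sqrt{\mathcal E}$. Testing the second equation with $\e\mathbf b$, we obtain
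\[
\frac d{dt}\,\e\int\rho\psi\cdot\mathbf b+c\|\phi\|^2\le C\|\nabla(\psi,\vartheta)\|^2+C\alpha\mathcal E.
\]
Add a small multiple of this to the previous inequality, and use Poincar\'e's inequality and \eqref{intY}. The result is
\[
\mathcal E(t)\ls\mathcal E(0)\exp(C\e^{-1}\sqrt\tau-ct)\ls\mathcal E(0)\exp(C\e^{-2}-ct/2).
\]
Since $\|(\rho,u,\theta)_{\neq}\|\ls\e^{-1}\|\p_{x_2,x_3}(\ln\rho,\e u,\ln\theta)\|$, interpolation with the uniform $H^2$ bound on the non-zero modes gives \eqref{exp}.
\end{proof}

\subsection{Higher order estimates}

\begin{Lem}\label{high}
On $[0,T]$ we have
\[
M\ls N+\sup X_0,\qquad X(t)\ls e^{Ct}(N+\e),\qquad M_Z\ls N_0+\e M+\mathcal N+\sup\tau^{1/4}\|\zeta\|.
\]
\end{Lem}

\begin{proof}
We write $\mathsf O$ for any function with $\|\mathsf O\|\ls\tau^{-7/4}X(1+Y)$, and $\Err$ for $C\tau^{-7/2}X(1+Y)Y$. Note that $X(1+Y)\ls Y$ and $\|\nabla^3W\|+\e\|\nabla^4u\|\ls\tau^{-7/4}Y$. By \eqref{b2}, the functions $\nabla R_i$ $(i=1,2,3)$, $\nabla^2R_3$ and $\e\nabla^2R_1$ are of type $\mathsf O$. Commutators and terms containing $\p_t\theta$ are handled by \eqref{comm} and \eqref{b3}.

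\medskip\noindent\emph{Step 1. Acoustic part and temperature.}
Put $a=\dv(\theta\nabla p)$. From \eqref{sys},
\begin{gather*}
\p_ta+2\e^{-1}\dv(\theta\nabla d)=\dv\mathsf O,\\
\p_td+\e^{-1}a=\theta\Delta\big((\nu+k)d+(\nu-k)g\big)+\mathsf O,\qquad\p_tg=k\theta\Delta(g-d)+\mathsf O.
\end{gather*}
Multiply these equations by $a/2$, $-\dv(\theta\nabla d)$ and $-\frac{\nu+k}k\dv(\theta\nabla g)$, respectively. The singular terms cancel exactly. Up to $\Err$, the dissipation is
\[
\int\theta^2\big[(\nu+k)(|\Delta d|^2+|\Delta g|^2)-2k\Delta d\,\Delta g\big]\ge\nu\int\theta^2(|\Delta d|^2+|\Delta g|^2).
\]
Thus $E_1=\int\big(\frac14a^2+\frac12\theta|\nabla d|^2+\frac{\nu+k}{2k}\theta|\nabla g|^2\big)$ satisfies $E_1'+c\|\Delta(d,g)\|^2\le\Err$.

\medskip\noindent\emph{Step 2. Vorticity and entropy.}
For $\omega=\curl(\theta^{-1}v)$ we have $\p_t\omega=\mu\Delta\curl v+\mathsf O$ and $\Delta\omega=\theta^{-1}\Delta\curl v+\mathsf O$. For $z=\zeta-\e p/2$ we have
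\begin{equation}\label{zeq}
\p_t\nabla z-k\theta\nabla\Delta z=k\Delta\zeta\nabla\theta+\tfrac12\e k\theta\nabla\Delta p+\nabla\big(R_3-\tfrac\e2R_1\big)=\mathsf O.
\end{equation}
Multiply the first equation by $-\Delta\omega$ and \eqref{zeq} by $-\nabla\Delta z$. With $E_2=\frac12\|(\nabla\omega,\Delta z)\|^2$, and using $\Delta g=k\theta\Delta^2\zeta+\mathsf O$, we get
\begin{equation}\label{E12}
(E_1+E_2)'+c\mathcal D_1\le\Err,\qquad\mathcal D_1=\|\nabla^3(v,\zeta,\nabla\zeta)\|^2.
\end{equation}

\medskip\noindent\emph{Step 3. Pressure.}
The momentum equation can be written as
\begin{equation}\label{mom}
\e\theta^{-1}Du+\nabla p+\e\nabla\Pi=\e P^{-1}\dv\St(u).
\end{equation}
The continuity equation gives $\dv u=\p_t\zeta-\e Dp+u\cdot\nabla\zeta+D(G-\e^2\Pi)$. By Lemma \ref{basic},
\begin{gather*}
|\theta^{-1}Du-\p_t(\theta^{-1}\tilde u)|_2\ls\tau^{-3/2}(1+Y),\qquad|u\cdot\nabla\zeta+D(G-\e^2\Pi)|_3\ls\tau^{-1}(1+Y),\\
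\e|(P^{-1}-1)\dv\St(u)|_2\ls\tau^{-3/2}XY,\qquad\e^2\|[\nabla\Delta,u\cdot\nabla]p\|\ls\tau^{-7/4}X^2.
\end{gather*}
Apply $\nabla\dv$ to \eqref{mom}. With $\Xi=\nabla\Delta p$ and $\Upsilon=\nabla\dv(\theta^{-1}\tilde u)-\nu\nabla\Delta\zeta$, we obtain
\[
\e^2\nu D\Xi+\Xi+\e\p_t\Upsilon=\mathsf O.
\]
Multiply by $\Xi$. We have $\e\p_t\Delta p=-2\Delta d+\mathsf O$ and $\|\dv\Upsilon\|\ls\tau^{-7/4}Y$. So $E_3=\int(\frac12\e^2\nu|\Xi|^2+\e\Upsilon\cdot\Xi)$ satisfies
\begin{equation}\label{E3}
E_3'+\|\Xi\|^2\le C\tau^{-7/4}Y\mathcal D_1^{1/2}+\Err.
\end{equation}

\medskip\noindent\emph{Step 4. Velocity.}
By \eqref{mom}, $\e\p_t\Delta u-\e\rho^{-1}\dv\St(\Delta u)=-\theta\,\Xi+\mathsf O$. Multiply by $-\e\dv\St(\Delta u)$. For $E_4=\frac12\e^2\int\St(\Delta u):\nabla\Delta u$ we get
\begin{equation}\label{E4}
E_4'+c\e^2\|\nabla^4u\|^2\le C\|\Xi\|^2+\Err.
\end{equation}

\medskip\noindent\emph{Step 5. Conclusion.}
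Let $E=K(E_1+E_2)+E_3+c_1E_4$, with $c_1$ small and then $K$ large. By \eqref{comm} and interpolation,
\[
\tau|W|_2^2\ls\tau^{5/2}(E_1+E_2)+X_0^2,\qquad\tau^{5/2}\|\Upsilon\|^2\ls\tau|W|_2^2+\e^2.
\]
Therefore
\begin{equation}\label{equiv}
cX^2-CX_0^2\le\tau^{5/2}E\le CX^2.
\end{equation}
Also $Y^2\ls X^2+\tau^{7/2}(\mathcal D_1+\|\Xi\|^2+\e^2\|\nabla^4u\|^2)$. Thus \eqref{E12}, \eqref{E3}, \eqref{E4} and $X\le\eta$ give
\[
(\tau^{7/2}E)'+cY^2\le CX^2.
\]
For every $\delta>0$, interpolation gives $X\le(\delta+C\e)Y+C_\delta X_0$. Here the terms of $X$ that carry a factor $\e$ are bounded by $C\e(1+Y)$. Hence
\begin{equation}\label{top}
(\tau^{7/2}E)'+cY^2\le CX_0^2.
\end{equation}
Integrating \eqref{top} and using \eqref{equiv} and \eqref{init} proves the first claim.

For the second claim, let $E_0=\int(\frac12p^2+\theta^{-1}|v|^2+\zeta^2)$. The singular terms of \eqref{sys} cancel in $E_0'$, so $E_0'\ls\tau^{-1}X_0Y$. For a large constant $C_1$, the quantity
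\[
\mathcal F=\tau^{7/2}E+C_1(\tau\e^2+\tau^{3/2}E_0)
\]
is comparable to $\tau X^2$. By \eqref{top} and Young's inequality, $\mathcal F'\ls\mathcal F$.

For the third claim we return to \eqref{zeq}. By \eqref{b2}, its right side has $L^2$ norm $O(\tau^{-7/4}(Z+\e Y+\mathcal N))$. Moreover $Z\le\delta\tau^{7/4}\|\nabla\Delta z\|+C_\delta(\tau^{1/4}\|\zeta\|+\e X)$. Multiplying \eqref{zeq} by $-\tau^{7/2}\nabla\Delta z$, we obtain
\[
(\tau^{7/2}\|\Delta z\|^2)'\le C\big(\tau^{1/2}\|\zeta\|^2+\e^2Y^2+\mathcal N^2\big).
\]
Integrate in time and use \eqref{init}.
\end{proof}

\subsection{Proofs of Proposition \ref{apriori} and Theorems \ref{T1} and \ref{T2}}

Lemmas \ref{zac} and \ref{zen} and \eqref{nz} give $X_0^2\ls AM$. By Lemma \ref{high}, $M^2\ls AM$, that is,
\[
M\le C(N+\e+M^2+M_*).
\]
The second claim of Lemma \ref{high} shows that, for every $T_1>0$,
\[
M_*\le Ce^{CT_1}(N+\e)+(1+T_1)^{-1/8}M.
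\]
Fix $T_1$ large and $\eta$ small. Then $M\ls N+\e$.

Since $\tau^{1/4}\|\zeta_{\neq}\|\ls\mathcal N$, Lemmas \ref{zen} and \ref{high} give
\[
M_Z^2\ls(N_0+\e M+\mathcal N)^2+M_Z(N_0+\e M)+MM_Z^2.
\]
The last term is absorbed, and Proposition \ref{apriori} follows.

We now return to the Eulerian wave. We have
\[
\ln(\theta/\bar\theta)=\zeta+G(y)-G(\bar y),\qquad\ln(\rho/\bar\rho)=\ell-\ln(\theta/\bar\theta),\qquad u-\bar u=\tilde u+k\big(G_y(y)-G_y(\bar y)\big)e_1.
\]
So \eqref{b1} and Lemma \ref{shift} turn Proposition \ref{apriori} into \eqref{main}, \eqref{main3} and \eqref{ref} on $[0,T]$. Estimate \eqref{exp} is Lemma \ref{nzexp}.

Finally, $M$ is continuous in $T$, and it is $O(N+\e)$ at $T=0$ by \eqref{init}. Choose $\eta_0$ and $\e_0$ so small that $C(\eta_0+\e_0)\le\eta/2$. Then $M$ never reaches $\eta$, and the solution is global by the continuation criterion. \qed

\begin{Rem}[Optimality in $\e$]\label{sharp}
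Let $N=0$ and $\nu\ne k$, and let $\bar\theta$ be non-constant. Then $\nabla\bar\pi(0)\ne0$, $p(0)=-\e\bar\pi(0)$ and $v(0)=0$. The solution is planar, so $M\ls\e$, $M_Z\ls\e^2$, and $u-\bar u=v+O(\e^2)$ in $L^2$.

By \eqref{sys}, $\|\p_tp\|\ls1$. Hence, for $t\le1$,
\[
\theta^{-1}v=t\nabla\bar\pi(0)+O(t^2/\e+\e\sqrt t)\quad\text{in }H^{-1}.
\]
At $t=c\e$, with $c$ small, this gives $\|u-\bar u\|\gtrsim\e$. Also, the momentum equation shows that $\e^{-2}\nabla P\to\nabla\bar\pi\ne0$ in distributions. So $(\rho-\bar\rho,\theta-\bar\theta)$ is not $o(\e^2)$.
\end{Rem}

\section{Low Mach number limit toward three-dimensional flows}\label{s4}

We prove Theorem \ref{T3}. By \eqref{main} it suffices to work on a fixed interval $[0,T]$, and constants may now depend on $T$. Put $q=\ell/\e$ and $\mathbf V=(v,w)$. By Section \ref{s3}, $(q,\mathbf V)$ is bounded in $L^\infty H^2\cap L^2H^3$, and $Y$ is bounded in $L^2(0,T)$. From \eqref{NSF} and \eqref{id},
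\begin{equation}\label{V}
\p_tq+2\e^{-1}\dv v=(w-v)\cdot\nabla q+\e Q,\qquad\theta^{-1}\p_t\mathbf V+\e^{-1}(\nabla q,0)=\mathbb L\mathbf V+\theta^{-1}\mathcal Q(\mathbf V,\nabla\mathbf V)+\mathbf e.
\end{equation}
Here $\mathcal Q$ is bilinear with constant coefficients, and
\[
\mathbb L\mathbf V=\big(\dv\St(v)+k\nabla\dv v+(\nu-k)\nabla\dv w,\ \ k\Delta w-k\nabla\dv v\big).
\]
The error $\mathbf e$ is $(P^{-1}-1)\mathbb L\mathbf V$ plus $P^{-1}$ times a constant-coefficient combination of $\nabla J$ and $\curl(\nabla\ell\times w)$. Thus $\|\mathbf e\|\ls\e$.

Suppose that $(q',\mathbf V')$ solves
\[
\p_tq'+2\e^{-1}\dv v'=(w-v)\cdot\nabla q'+f_0,\qquad\theta^{-1}\p_t\mathbf V'+\e^{-1}(\nabla q',0)=\mathbb L\mathbf V'+\mathbf f.
\]
Set $\mathbf V^\sharp=(v',\frac{\nu+k}kw')$ and $\mathcal H=\int(\frac12|q'|^2+\theta^{-1}\mathbf V'\cdot\mathbf V^\sharp)$. As in Step 1 of Lemma \ref{high}, $-\int\mathbb L\mathbf V'\cdot\mathbf V^\sharp\ge c\|\nabla\mathbf V'\|^2$. Hence
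\begin{equation}\label{lin}
\frac{d\mathcal H}{dt}+c\|\nabla\mathbf V'\|^2\le C(1+Y)\mathcal H+\int(f_0q'+2\mathbf f\cdot\mathbf V^\sharp).
\end{equation}

\subsection{Construction of the limit flow}

Take first the data $(1/\theta_*,u_*,\theta_*)$, for which $N\le\eta_0$. Since $q=\dv v=0$ at $t=0$, the time derivative $(q',\mathbf V')=\p_t(q,\mathbf V)$ is initially bounded in $L^2$. It satisfies \eqref{lin} with
\[
f_0=(w'-v')\cdot\nabla q+\e\p_tQ,\qquad\mathbf f=-\p_t(\theta^{-1})\mathbf V'+\p_t(\theta^{-1}\mathcal Q)+\p_t\mathbf e.
\]
By \eqref{V}, $\|\e\p_tq\|_{H^2}+\|\e\p_t\mathbf V\|_{H^1}\ls1+Y$. In $\mathbf e$, $\ell$ and $J$, every term carries a factor $\e$. Recall that $\e\nabla u$ is bounded, that $H^1\cdot H^1\subset L^2$, and that $H^2\cdot H^{-1}\subset H^{-1}$. These facts give
\[
\|\p_t(J,\nabla\ell\times w)\|+\|\p_t\mathbf e\|_{H^{-1}}\ls1+Y,\qquad\|\e\p_tQ\|\ls(1+Y)^2.
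\]
Also $\|(\p_t\theta,\nabla q,\nabla\mathbf V)\|_{L^\infty}\ls1+Y$. So \eqref{lin} yields $\frac d{dt}\mathcal H\ls(1+Y)^2(1+\mathcal H)$.

Thus $\p_t(q,\mathbf V)$ is bounded in $L^\infty L^2$. By \eqref{V}, so is $\e^{-1}(\nabla q,\dv v)$. By the Aubin--Lions lemma and a diagonal argument in $T$, a subsequence converges locally strongly to a global solution $(u^0,\theta^0)$ of \eqref{LM}. This solution inherits \eqref{main}. With $w^0=k\nabla\theta^0$, $v^0=u^0-w^0$ and $\mathbf V^0=(v^0,w^0)$, we have $\dv v^0=0$ and
\[
\p_t\mathbf V^0/\theta^0+(\nabla\pi,0)=\mathbb L\mathbf V^0+\mathcal Q(\mathbf V^0,\nabla\mathbf V^0)/\theta^0,\qquad\p_t\mathbf V^0,\ \nabla\pi\in L^\infty(0,T;L^2).
\]

\subsection{Convergence}

Now take any family of data as in Theorem \ref{T3}. Put $(q',\mathbf V')=(q,\mathbf V-\mathbf V^0)$ and $\vartheta=\ln(\theta/\theta^0)$. Then \eqref{lin} holds with $f_0=\e Q$ and
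\[
\mathbf f=(\nabla\pi,0)+\Big(\frac1{\theta^0}-\frac1\theta\Big)\p_t\mathbf V^0+\frac{\mathcal Q(\mathbf V,\nabla\mathbf V)}\theta-\frac{\mathcal Q(\mathbf V^0,\nabla\mathbf V^0)}{\theta^0}+\mathbf e.
\]
Moreover,
\[
D\vartheta=\dv(w'-v')+J-(u-u^0)\cdot\nabla\ln\theta^0,\qquad\|\vartheta\|_{H^1}\ls\|\vartheta\|+\|w'\|+\e.
\]
The term of \eqref{lin} containing $\p_t\mathbf V^0$ is at most $C\|\vartheta\|_{H^1}\|\mathbf V'\|_{H^1}$. Therefore $\mathcal H_1=\mathcal H+\|\vartheta\|^2$ satisfies
\[
\mathcal H_1(t)\le\mathcal H_1(0)+C\e^2+C\int_0^t(1+Y)\mathcal H_1+2\int_0^t\!\!\int\nabla\pi\cdot v.
\]
By interpolation, $\mathcal H_1(0)\to0$. By \eqref{V}, $\dv v\to0$ in distributions. Since $v$ is bounded in $L^\infty L^2$ and $\nabla C_c^\infty$ is dense in $\mathcal G$, the last term tends to zero, uniformly for $t\le T$.

Gr\"onwall's inequality now gives $\sup_{[0,T]}\mathcal H_1\to0$. Interpolation with the uniform $H^2$ bounds gives convergence in $L^\infty(0,T;H^1\cap L^\infty)$. For $t\ge T$, both solutions are within $C(1+T)^{-1/4}$ of the wave in $H^2$, and $\e^{-1}(P-1)$ obeys the same bound. Letting $T\to\infty$ completes the proof. \qed

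\end{document}
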